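\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{Theo}{Theorem}[section]
\newtheorem*{Theor}{Theorem}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem*{Propo}{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Lemma}[Theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theo]{Remark}
\newtheorem{Exam}[Theo]{Example}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\gld}{{\rm gl.dim}\,}
\newcommand{\pd}{{\rm pd}\,}
\newcommand{\id}{{\rm id}\,}
\newcommand{\reg}{{\rm reg}\,}
\newcommand{\dreg}{{\rm dreg}}
\newcommand{\per}{{\rm per}\,}
\newcommand{\add}{{\rm add}}
\newcommand{\cd}{{\rm cd}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Idempotent subrings and regularity of Ext algebras]{Global dimension of idempotent subrings and regularity of Ext algebras}
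\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a Noetherian semiperfect ring, $e$ an idempotent, $\Gamma=(1-e)A(1-e)$, and $Y(e)$ the Yoneda ring of the top $S_e$ of $eA$. Ingalls and Paquette proved that the global dimensions of $A$ and $\Gamma$ are finite simultaneously when $Y(e)$ is Artinian of finite global dimension. We obtain this conclusion, with explicit bounds, when $Y(e)$ is Artinian and merely has finite regularity, for instance when it is Artinian and Koszul. We deduce this from a criterion on the dg-endomorphism ring of $S_e$, which is necessary as well as sufficient when $A$ is finite over a Noetherian center. A realization theorem shows that, for finite dimensional algebras and acyclic $e$, no weaker hypothesis on $Y(e)$ alone will do. We also disprove a conjecture of Ingalls and Paquette, and show that the Cartan determinant conjecture is equivalent to its analogue for connective dg-algebras.
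\end{abstract}

\maketitle

\section{Introduction}

Finiteness of the global dimension is the algebraic counterpart of smoothness, and one would like to know when it survives the passage to a smaller ring. Idempotent subrings show how badly this can fail. By a theorem of Auslander \cite{Aus}, every Artin algebra is an idempotent subring of an Artin algebra of finite global dimension. In the same way, a singular ring is typically an idempotent subring of its non-commutative resolutions. The problem is to read the behavior of the subring from the simple modules that are discarded.

\medskip

Throughout, $A$ is a basic semiperfect ring, Noetherian on both sides, and $e$ is a non-zero idempotent. We put $\Gamma=(1-e)A(1-e)$, $S_e=eA/e\,{\rm rad}A$ and $Y(e)=\Ext^*_A(S_e,S_e)$. Ingalls and Paquette showed that $\gld A$ and $\gld\Gamma$ are finite simultaneously, first when $S_e$ has no self-extensions \cite{IP1}, and then when $Y(e)$ is Artinian of finite global dimension \cite{IP2}. Klapproth \cite{Kl} proved that, if $\gld A$ is finite and $A/A(1-e)A$ is right Artinian, then \emph{all} the idempotent subrings between $\Gamma$ and $A$ have finite global dimension exactly when $Y(e)$ is directed. He also raised the question of the optimal hypothesis for $\Gamma$ itself.

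Our first theorem replaces the length of the minimal resolution of $Y(e)_0$ by its distance from being linear, that is, by the \emph{regularity}
$$\reg Y(e)=\sup\{\,j-i \mid \Tor^{Y(e)}_i(Y(e)_0,Y(e)_0)_j\ne0\,\}.$$
This number is finite if $Y(e)$ is Artinian of finite global dimension, and it is zero if $Y(e)$ is Koszul.

\begin{Theor}
Suppose that $Y(e)$ is left Artinian, with top degree $\ell$, and that $\reg Y(e)<\infty$. Then $\gld A<\infty$ if and only if $\gld\Gamma<\infty$. Moreover,
\begin{align*}
\gld\Gamma&\le\max\{\gld A,\ \pd S_e+\id S_e+\reg Y(e)-1\},\\
\gld A&\le 2\,\gld\Gamma+\ell+2.
\end{align*}
\end{Theor}

For $\ell=0$, these are the bounds of \cite{IP1}. The hypothesis of \cite{IP2} forces $A/A(1-e)A$ to be right Artinian, whereas ours does not; see Remark \ref{strict}.

To get a necessary and sufficient condition, we pass to the dg-ring $E(e)=R\Hom_A(S_e,S_e)$, whose cohomology is $Y(e)$. In Section 2 we define the \emph{derived regularity} $\dreg(e)$. It depends only on $E(e)$, and it is at most $\reg Y(e)$.

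\begin{Theor}
Consider the following conditions.
\begin{enumerate}[$(1)$]
\item $\gld A<\infty$.
\item $\gld\Gamma<\infty$.
\item $Y(e)$ is left Artinian and $\dreg(e)<\infty$.
\end{enumerate}
If $(3)$ holds, then $(1)$ and $(2)$ are equivalent. If $A/A(1-e)A$ is right Artinian, or if ${\rm rad}A$ has the right Artin--Rees property, then any two of the conditions imply the remaining one.
\end{Theor}

The last assertion covers all $A$ that are finite over a central Noetherian subring, and in particular all Artin algebras. A statement of this shape, with the global dimension of $Y(e)$ in (3), is proved in \cite{IP2} for graded finite dimensional algebras over which $S_e$ has a linear resolution. We recover it in Corollary \ref{formalcor}. It was conjectured in \cite[Conj.~4.7]{IP2} that (1) and (2) imply $\gld Y(e)<\infty$ whenever $e$ is \emph{acyclic}, meaning that the $\Ext^1$-quiver of the simple summands of $S_e$ has no oriented cycle. Example \ref{counter} shows that this is false.

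The dg point of view is not new. Kalck and Yang \cite{KY1,KY2} describe the singularity category of $\Gamma$ through the derived quotient of $A$ by $1-e$; see also Booth \cite{Bo}. Over a field, when $A/A(1-e)A$ is finite dimensional, they relate this quotient to $E(e)$ by Koszul duality, and in that situation a criterion like our second theorem can be extracted from their work. What we add is the case of an arbitrary Noetherian semiperfect ring with no finiteness condition on $A/A(1-e)A$, the bounds, and the comparison with $Y(e)$.

Our third theorem is a converse to the first. Call a finite dimensional graded $k$-algebra $Y=\bigoplus_{j\ge0}Y_j$ \emph{acyclic} if $Y_0$ is a product of copies of the field $k$ and the quiver of the $Y_0$-bimodule $Y_1$ has no oriented cycle.

\begin{Theor}
Every acyclic graded algebra $Y$ is isomorphic to $Y(e)$ for some finite dimensional algebra $A$ of finite global dimension and some idempotent $e$. One can choose $A$ and $e$ so that $\gld\Gamma<\infty$ if and only if $\gld Y<\infty$.
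\end{Theor}

Together with Example \ref{counter}, this shows that $Y(e)$ does not determine whether $\gld\Gamma$ is finite, even when $\gld A$ is. So the use of $E(e)$ cannot be avoided. The construction behind the third theorem also bears on Cartan determinants.

\begin{Propo}
Over an algebraically closed field, the Cartan determinant conjecture for finite dimensional algebras is equivalent to the same conjecture for proper connective dg-algebras.
\end{Propo}

\section{Preliminaries and notations}

Write $J={\rm rad}A$ and $f=1-e$. Unless we say otherwise, $A$-modules and $\Gamma$-modules are right modules, and $D(A)$ is the derived category of all $A$-modules. The zero ring is given global dimension $0$. Statements of \cite{IP2} are numbered as in its arXiv version.

We use the following standard facts; see \cite[Section 2]{IP1} and \cite[Section 1]{Kl}. The ring $\Gamma$ is Noetherian and semiperfect. The exact functor $M\mapsto Mf$ preserves finite generation, and the simple $\Gamma$-modules are the $Tf$ with $T$ simple and not in $\add(S_e)$. The left and right global dimensions of $A$ agree, and equal the largest projective dimension of a simple module; likewise for $\Gamma$. Let $M$ be finitely generated, with minimal projective resolution $P$. Then
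\begin{equation}\label{detect}
P^{-i}\in\add(fA)\iff\Ext^i_A(M,S_e)=0\iff\Tor_i^A(M,Ae/Je)=0.
\end{equation}
If this holds for all $i$, then $\pd M=\pd_\Gamma Mf$.

\medskip

Put $K=Y(e)_0=\End_A(S_e)$, a product of division rings. Each $Y(e)_j$ has finite length as a left $K$-module. Hence $Y(e)$ is left Artinian if and only if $Y(e)_j=0$ for $j\gg0$. Let
$$\cdots\to F_1\to F_0\to K\to0$$
be the minimal graded projective resolution of the left $Y(e)$-module $K$. Then $\reg Y(e)$ is the least $\rho$ such that every $F_i$ is generated in degrees at most $i+\rho$; this is the regularity of \cite{AE,Jo1}. If $Y(e)$ has top degree $\ell$, then $F_i$ is generated in degrees at most $i\ell$. So for left Artinian $Y(e)$, finite global dimension implies finite regularity. For $X\in D(A)$, we write
$$G(X)=\textstyle\bigoplus_{j\in\Z}\Hom_{D(A)}(X,S_e[j]),$$
which is a graded left $Y(e)$-module.

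\medskip

Let $\D$ be the thick subcategory of $D(A)$ generated by $S_e$. It consists of the complexes whose total cohomology has finite length and is annihilated by $f$. Let $\D^{\ge-s}$ consist of the $Z\in\D$ with $H^i(Z)=0$ for $i<-s$. Equivalently, $Z$ is an iterated extension of objects $S[j]$ with $S\in\add(S_e)$ and $j\le s$.

The \emph{derived regularity} $\dreg(e)$ is the least $s\ge0$ such that for every $Z\in\D$ there is a morphism $Z'\to Z$ with $Z'\in\D^{\ge-s}$ which is surjective on $H^0$. It is infinite if there is no such $s$. Compare the Ext-regularity of dg-algebras in \cite{Jo2}.

Let $E(e)$ be the dg-endomorphism ring of a projective resolution of $S_e$. There is an equivalence $\D\simeq\per E(e)$ sending $S_e$ to $E(e)$; see \cite{Ke}. Since $S_e$ determines the standard $t$-structure of $\D$, the number $\dreg(e)$ depends only on the quasi-isomorphism class of $E(e)$. We call $E(e)$ \emph{formal} if a chain of quasi-isomorphisms of dg-rings connects it to $Y(e)$ with zero differential.

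Finally, say that $X\in D(A)$ has \emph{property $(F_s)$} if every morphism from $X$ to an object of $\D$ factors through an object of $\D^{\ge-s}$. For $Z\in\D$, we have $\Hom(eA,Z)=H^0(Z)$, and this module is finitely generated. Therefore, for $s\ge 0$,
$$\dreg(e)\le s\iff eA\text{ has property }(F_s).$$

\section{Approximations and regularity}

In this section, we study morphisms into $\D$ and compare $\dreg(e)$ with $\reg Y(e)$. We first pass from $eA$ to bounded complexes of projective modules.

\begin{Lemma}\label{factor}
The objects with property $(F_s)$ are closed under extensions and direct summands. Suppose that $r=\dreg(e)$ is finite, and let $P$ be a bounded complex of finitely generated projective modules with $P^{-i}\in\add(fA)$ for $i>q$. Then $P$ has property $(F_{q+r})$.
\end{Lemma}

\begin{proof}
Closure under direct summands is clear. Let $X'\to X\to X''\to X'[1]$ be a triangle in which $X'$ and $X''$ have $(F_s)$, and let $u:X\to Z$ with $Z\in\D$. The restriction of $u$ to $X'$ factors through some $Z_1\to Z$ with $Z_1\in\D^{\ge-s}$. Let $v:Z\to C_1$ be the map to its cone. Then $vu$ factors through a morphism $X''\to C_1$, which in turn factors through some $Z_2\to C_1$ with $Z_2\in\D^{\ge-s}$. If $v':C_1\to C_2$ is the map to the cone of the latter, then $v'vu=0$. So $u$ factors through the fibre of $v'v$. By the octahedral axiom, this fibre is an extension of $Z_2$ by $Z_1$, hence lies in $\D^{\ge-s}$.

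The complex $P$ is an iterated extension of the $P^{-i}[i]$. The object $eA[i]$ has $(F_{i+r})$, and a shift of $fA$ has no non-zero morphism to $\D$. The second statement follows.
\end{proof}

Let $M$ be a finitely generated module, and let $Q$ be a minimal projective resolution of $Mf$ over $\Gamma$. Define $LM$ by the triangle
\begin{equation}\label{triangle}
Q\otimes_\Gamma fA\to M\to LM\to (Q\otimes_\Gamma fA)[1].
\end{equation}
The complex $Q\otimes_\Gamma fA$ is also used in \cite{BP,Kl}. To control its cohomology without assuming that $A/AfA$ is Artinian, we use Lenagan's theorem \cite{Le}, \cite[4.1.6]{MR}: \emph{a bimodule that has finite length on one side and is Noetherian on the other has finite length on both sides.}

\begin{Lemma}\label{L}
With these notations, the following hold.
\begin{enumerate}[$(1)$]
\item Each $H^i(LM)$ is finitely generated and annihilated by $f$. It vanishes for $i>0$ and for $i<-\gld\Gamma-1$.
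\item The map $\Hom(LM,Z)\to\Hom(M,Z)$ is bijective for all $Z\in\D$.
\item If $M$ has finite length, then so does each $H^i(LM)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The first morphism in \eqref{triangle} becomes a quasi-isomorphism after multiplication by $f$. This gives (1). Statement (2) holds because
$$\Hom_{D(A)}(Q\otimes_\Gamma fA,Z[i])=\Hom_{D(\Gamma)}(Q,Zf[i])=0.$$

For (3), we show that $H=\Tor_j^\Gamma(Mf,fA)$ has finite length over $A$ for all $j$. The long exact sequence reduces us to the case where $M$ is simple. Then $H$ is a bimodule over the division ring $\Delta=\End_A(M)$ and $A$. Computing $H$ from $Q$, we see that it is a Noetherian right $A$-module. On the other hand, $fA$ has a resolution by finitely generated projective left $\Gamma$-modules, because $A$ is left Noetherian, and $Mf$ is finite dimensional over $\Delta$. So $H$ is finite dimensional over $\Delta$, and Lenagan's theorem applies.
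\end{proof}

The next proof starts from the tower of approximations used in \cite[Prop.~4.1]{IP2}. There the tower stops after finitely many steps. Here it need not stop, and we use the ghost lemma \cite{Ch} instead.

\begin{Prop}\label{compare}
We have $\dreg(e)\le\reg Y(e)$.
\end{Prop}

\begin{proof}
Assume that $\rho=\reg Y(e)$ is finite. Each $F_i$ has finite length in every degree and is generated in finitely many degrees, so it is finitely generated. Put $M_0=eA$, so that $G(M_0)\cong K$. We construct triangles
$$M_{i+1}\stackrel{t_i}{\to}M_i\stackrel{g_i}{\to}W_i\to M_{i+1}[1]$$
such that $G(M_i[i])$ is the $i$-th syzygy of $K$. Given $M_i$, a minimal homogeneous generating set of $G(M_i)$ defines a morphism $g_i$ to a finite direct sum $W_i$ of shifts of simple summands of $S_e$, such that $G(g_i)$ is a projective cover. Then $G(t_i)=0$, and the sequence
$$0\to G(M_{i+1}[1])\to G(W_i)\to G(M_i)\to0$$
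is exact, which continues the induction. We get $G(W_i[i])\cong F_i$. For $S\in\add(S_e)$, the module $G(S[j])$ is generated in degree $j$. Since $F_i$ is generated in degrees at most $i+\rho$, we obtain $W_i\in\D^{\ge-\rho}$ for all $i$. Thus the cone $C_m$ of $t_0\cdots t_{m-1}:M_m\to M_0$ lies in $\D^{\ge-\rho}$, being an iterated extension of $W_0,\ldots,W_{m-1}$.

Let $Z\in\D$ have total cohomology of length $m$. We claim that $ut_i\cdots t_{i+m-1}=0$ for every $i$ and every $u:M_i\to Z$. This is trivial for $m=0$. For $m>0$, there is a triangle $Z'\to Z\to S[j]\to Z'[1]$ with $S$ a simple summand of $S_e$ and $Z'$ of length $m-1$. As $G(t_i)=0$, the morphism $ut_i$ lifts to $Z'$, and the claim follows by induction. Taking $i=0$, we see that every morphism $eA\to Z$ factors through $C_m$. Hence $eA$ has property $(F_\rho)$.
\end{proof}

\begin{Prop}\label{formal}
Suppose that $Y(e)$ is left Artinian and $E(e)$ is formal. Then $\dreg(e)=\reg Y(e)$. If moreover $L(eA)\in\D$, then $Y(e)$ has finite global dimension.
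\end{Prop}

\begin{proof}
Write $Y=Y(e)$. By formality, $R\Hom_A(-,S_e)$ gives a contravariant functor $\Phi$ from $D(A)$ to the derived category of left dg $Y$-modules, with $\Phi(S_e)\cong Y$ and $H^*\Phi(X)\cong G(X)$. It is bijective on $\Hom(X,S_e[j])$ for all $X$ and $j$, hence on $\Hom(X,Z)$ for all $Z\in\D$. It restricts to a duality between $\D$ and the perfect dg-modules.

The dg-module $N=\Phi(eA)$ has cohomology $K$, concentrated in degree $0$. It follows, as in \cite{KN}, that $N\cong K$. Indeed, let $U$ be a $K$-complement of the coboundaries in $N^0$. Then $U\oplus N^{>0}$ is a dg-submodule quasi-isomorphic to $N$, and a $K$-linear retraction of $U$ onto its cocycles gives a quasi-isomorphism $U\oplus N^{>0}\to K$.

The total dg-module of the resolution $F$ computes
$$H^n(K\otimes^L_YK)=\textstyle\bigoplus_{j-i=n}\Tor_i^Y(K,K)_j.$$
Let $N_m$ be the total dg-module of $F_m\to\cdots\to F_0$, which is perfect. The augmentation $\varepsilon:N_m\to K$ identifies $H^*(K\otimes^L_YN_m)$ with the part $i\le m$ of this sum. Suppose that $r=\dreg(e)$ is finite. Since $\varepsilon$ corresponds under $\Phi$ to a morphism from $eA$ to an object of $\D$, it factors through $\Phi(Z')$ for some $Z'\in\D^{\ge-r}$. Now $\Phi(Z')$ is an iterated extension of summands of the $Y[-j]$ with $j\le r$. So $K\otimes^L_Y\Phi(Z')$ has no cohomology above degree $r$. Hence $\Tor^Y_i(K,K)_j=0$ whenever $i\le m$ and $j-i>r$. As $m$ is arbitrary, $\reg Y\le r$, and Proposition \ref{compare} gives equality.

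If $L(eA)\in\D$, then $K\cong\Phi(eA)\cong\Phi(L(eA))$ is perfect, by Lemma \ref{L}(2). So $H^*(K\otimes_Y^LK)$ has finite length, and $\Tor_i^Y(K,K)=0$ for $i\gg0$.
\end{proof}

\section{Comparing the global dimensions of $A$ and $\Gamma$}

In this section, we prove the first two theorems of the introduction. The main step is the passage from $A$ to $\Gamma$.

\begin{Prop}\label{down}
If $\gld A$ and $\dreg(e)$ are finite, then
$$\gld\Gamma\le\max\{\gld A,\ \pd S_e+\id S_e+\dreg(e)-1\}.$$
\end{Prop}

\begin{proof}
Put $d=\gld A$, $p=\pd S_e$, $q=\id S_e$ and $r=\dreg(e)$. Let $T$ be a simple $A$-module. Its minimal projective resolution is bounded and, by \eqref{detect}, has its terms in $\add(fA)$ in degrees below $-q$. By Lemma \ref{factor}, $T$ has property $(F_{q+r})$.

Fix $n>q+r$, and let $\pi:LT\to Z=\tau^{\ge-n}LT$ be the truncation morphism. We have $Z\in\D$ by Lemma \ref{L}(1) and (3). So the composite $T\to LT\to Z$ factors through some $Z'\in\D^{\ge-q-r}$. By Lemma \ref{L}(2), applied to $Z'$ and to $Z$, the morphism $\pi$ itself factors through $Z'$. But $H^{-n}(\pi)$ is an isomorphism and $H^{-n}(Z')=0$. Therefore $H^{-n}(LT)=0$.

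It follows that $LT$ is an iterated extension of objects $S[j]$ with $S\in\add(S_e)$ and $0\le j\le q+r$. Hence $\Hom(LT,T'[n+1])=0$ for every module $T'$ and every $n\ge p+q+r$. The triangle \eqref{triangle} gives an exact sequence
$$\Ext^n_A(T,T')\to\Ext^n_\Gamma(Tf,T'f)\to\Hom(LT,T'[n+1]).$$
Its outer terms vanish for $n>\max\{d,p+q+r-1\}$. Letting $T$ and $T'$ run through the simple modules, we obtain the bound.
\end{proof}

The other direction is \cite[Prop.~4.3]{IP2}. We repeat its argument in order to record a bound.

\begin{Prop}\label{up}
If $Y(e)_j=0$ for $j>\ell$, then $\gld A\le2\,\gld\Gamma+\ell+2$.
\end{Prop}

\begin{proof}
Assume that $\gamma=\gld\Gamma$ is finite. By \eqref{detect}, we have $\Tor^A_i(S_e,Ae/Je)=0$ for $i>\ell$. By the left-hand version of \eqref{detect}, the minimal projective resolution of the $(\ell+1)$-th syzygy of $Ae/Je$ has all its terms in $\add(Af)$. Thus $Ae/Je$ has projective dimension at most $t=\ell+1+\gamma$. For any finitely generated $M$, \eqref{detect} now shows that the minimal projective resolution of $\Omega^{t+1}M$ has all its terms in $\add(fA)$. So $\pd M\le t+1+\gamma$.
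\end{proof}

Propositions \ref{compare}, \ref{down} and \ref{up} together give our first theorem.

\begin{Theo}\label{main}
Suppose that $Y(e)$ is left Artinian, with top degree $\ell$, and has finite regularity. Then $\gld A<\infty$ if and only if $\gld\Gamma<\infty$. Moreover, $\gld A\le2\,\gld\Gamma+\ell+2$ and
$$\gld\Gamma\le\max\{\gld A,\ \pd S_e+\id S_e+\reg Y(e)-1\}.$$
\end{Theo}

\begin{Remark}\label{strict}
If $Y(e)$ is left Artinian of finite global dimension, then $A/AfA$ is right Artinian. Indeed, in the proof of Proposition \ref{compare}, we then have $G(M_m)=0$ for some $m$. So $M_m$ has a projective resolution with terms in $\add(fA)$, and $\Hom(M_m,A/AfA)=0$. The surjection $eA\to A/AfA$ therefore factors through $C_m$, and $A/AfA$ is a quotient of the finite length module $H^0(C_m)$.

Theorem \ref{main} has no such restriction. Let $R=k[[x,y_1,\ldots,y_n]]$ with $n\ge1$, and take
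$$A=\begin{pmatrix}R&R\\xR&R\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.$$
Then $A/AfA=R/xR$. The minimal resolution of $S_e$ is the tensor product over $R$ of the inclusion $fA\to eA$ with the Koszul complex on $y_1,\ldots,y_n$. So $Y(e)$ is an exterior algebra on $n$ generators of degree one. It has regularity zero and infinite global dimension.
\end{Remark}

We now turn to the necessity of our condition. Recall that $J$ has the \emph{right Artin--Rees property} if, for every submodule $N$ of a finitely generated module $M$, we have $N\cap MJ^t\subseteq NJ$ for some $t$. Consider the following hypothesis.
\begin{itemize}
\item[$(*)$] The ring $A/AfA$ is right Artinian, or $J$ has the right Artin--Rees property.
\end{itemize}
If $A$ is finite over a central Noetherian subring $R$, then $J^t\subseteq({\rm rad}R)A\subseteq J$ for some $t$. In this case, $(*)$ follows from the classical Artin--Rees lemma.

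\begin{Prop}\label{necessary}
If $(*)$ holds, then $\dreg(e)\le\gld\Gamma+1$.
\end{Prop}

\begin{proof}
Assume that $\gamma=\gld\Gamma$ is finite, and let $u:eA\to Z$ with $Z\in\D$. If $A/AfA$ is right Artinian, then $L(eA)\in\D^{\ge-\gamma-1}$ and $u$ factors through $L(eA)$, by Lemma \ref{L}.

Assume now the Artin--Rees property, and represent $Z$ by a bounded complex of finitely generated modules. We may take all its terms of finite length. Indeed, suppose that $Z^i$ has finite length for $i<n$. Then $\ker d^n$ has finite length, so it meets $U=Z^nJ^t$ trivially for $t$ large. The subcomplex $U\to d^n(U)$ is acyclic, and the quotient of $Z$ by it has terms of finite length in degrees at most $n$. We conclude by induction on $n$.

Now $u$ is given by a chain map, and so it factors through the finite length module $M=u(eA)\subseteq\ker d^0$. By Lemma \ref{L}, it factors through $LM$, and $LM\in\D^{\ge-\gamma-1}$.
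\end{proof}

\begin{Theo}\label{three}
Consider the following conditions.
\begin{enumerate}[$(1)$]
\item $\gld A<\infty$.
\item $\gld\Gamma<\infty$.
\item $Y(e)$ is left Artinian and $\dreg(e)<\infty$.
\end{enumerate}
If $(3)$ holds, then $(1)$ and $(2)$ are equivalent. If $(*)$ holds, then $(1)$ and $(2)$ imply $(3)$ and, with $d=\gld A$,
$$\dreg(e)-1\le\gld\Gamma\le\max\{d,\ 2d+\dreg(e)-1\}.$$
\end{Theo}

\begin{proof}
Condition (1) implies that $Y(e)$ is left Artinian. Everything then follows from Propositions \ref{down}, \ref{up} and \ref{necessary}.
\end{proof}

We do not know whether $(*)$ can be removed from the second assertion. In the formal case, the criterion can be read from $Y(e)$.

\begin{Cor}\label{formalcor}
Suppose that $(*)$ holds and that $E(e)$ is formal. Then any two of the following conditions imply the remaining one.
\begin{enumerate}[$(1)$]
\item $\gld A<\infty$.
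\item $\gld\Gamma<\infty$.
\item $Y(e)$ is left Artinian and has finite regularity.
\end{enumerate}
If $A/AfA$ is right Artinian, the same is true with ``finite global dimension'' in place of ``finite regularity''.
\end{Cor}

\begin{proof}
Combine Theorem \ref{three} with Proposition \ref{formal}. For the last statement, note that $L(eA)\in\D$ when $A/AfA$ is right Artinian and (2) holds.
\end{proof}

This contains \cite[Cor.~5.6]{IP2}, because $E(e)$ is formal when $A$ is graded and $S_e$ has a linear resolution. To recall why, replace $E(e)$ by the quasi-isomorphic dg-subring spanned by the homogeneous maps. It has a second grading, by weight, and its weight $j$ part has cohomology only in degree $j$. Applying $\tau^{\le j}$ to the weight $j$ part for every $j$ gives a dg-subring that maps quasi-isomorphically to both $E(e)$ and $Y(e)$.

Without formality, the corollary fails, even for acyclic $e$.

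\begin{Exam}\label{counter}
Let $A$ be the path algebra over a field $k$ of the oriented cycle with arrows $a_i:i\to i+1$, for $i\in\Z/5\Z$, modulo $a_1a_2a_3$ and $a_4a_5$. Paths are composed from left to right. The projective modules $P_1,\ldots,P_5$ are uniserial, with composition factors
$$(1,2,3),\quad(2,3,4,5),\quad(3,4,5),\quad(4,5),\quad(5,1,2,3)$$
from top to socle. The simple modules $S_1,\ldots,S_5$ have minimal projective resolutions
$$P_4\to P_2\to P_1,\quad P_3\to P_2,\quad P_4\to P_3,\quad P_1\to P_5\to P_4,\quad P_1\to P_5.$$
So $\gld A=2$. Take $e=e_1+e_2+e_3+e_4$. Then $\Gamma=k$, and the Ext-quiver of $e$ is $1\to2\to3\to4$, so $e$ is acyclic.

The radical of $Y(e)$ is spanned by one class in each of
$$\Ext^1_A(S_i,S_{i+1})\ \ (i=1,2,3),\qquad\Ext^2_A(S_1,S_4),\qquad\Ext^2_A(S_4,S_1).$$
All products of these classes vanish, since $\Ext^2_A(S_1,S_3)$, $\Ext^2_A(S_2,S_4)$ and $Y(e)_{\ge3}$ are zero. Thus $Y(e)$ has radical square zero, and its two classes of degree two form an oriented cycle. Consequently, $\Tor_i^{Y(e)}(K,K)_{2i}\ne0$ for all $i$, and $Y(e)$ has infinite global dimension and infinite regularity. This disproves \cite[Conj.~4.7]{IP2}. By contrast, $\dreg(e)\le1$ by Proposition \ref{necessary}, so Theorem \ref{three} applies.
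\end{Exam}

\section{Finite dimensional algebras with a prescribed Yoneda algebra}

In this section, all algebras are over a field $k$. We realize an acyclic graded algebra as a Yoneda algebra in two steps. The first step is a graded form of Auslander's construction \cite{Aus}, in the matrix version of Kuznetsov and Lunts \cite{KL}. The filtration and the degrees are chosen so that the degree zero part stays semi-simple.

\begin{Lemma}\label{auslander}
Let $Y$ be an acyclic graded algebra. There is a finite dimensional graded algebra $\Lambda=\bigoplus_{j\ge0}\Lambda_j$ of finite global dimension, with $\Lambda_0$ a product of copies of $k$, and an idempotent $u\in\Lambda_0$ such that $u\Lambda u\cong Y$ as graded algebras.
\end{Lemma}

\begin{proof}
Choose $n\ge1$ with $Y_{\ge2n}=0$, and read $Y_{\ge j}$ as $Y$ for $j\le0$. Let $\Lambda$ be the algebra of $n\times n$ matrices, with diagonal idempotents $u_1,\ldots,u_n$, whose entries are
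$$u_a\Lambda u_b=Y_{\ge2(a-b)}/Y_{\ge2a}.$$
Matrix multiplication is well defined because $Y_{\ge2(a-b)}Y_{\ge2b}\subseteq Y_{\ge2a}$. Give an element of $Y_j$ in position $(a,b)$ the degree $j-a+b$. This is a grading of $\Lambda$, and $j-a+b\ge|a-b|$ since $j\ge\max\{0,2(a-b)\}$. So $\Lambda$ is non-negatively graded with $\Lambda_0=(Y_0)^n$, and $u_n\Lambda u_n=Y$. We take $u=u_n$.

The algebra $\bar Y=Y/Y_{\ge2}$ has finite global dimension, since its quiver has no oriented cycle. The entrywise inclusions give embeddings of left $\Lambda$-modules $\Lambda u_{b-1}\subseteq\Lambda u_b$, where $u_0=0$. The quotient $\Delta_b$ has projective dimension at most one, and
$$u_a\Delta_b=Y_{\ge2(a-b)}/Y_{\ge2(a-b+1)}.$$
This is zero for $a<b$ and equals $\bar Y$ for $a=b$. Entrywise right multiplication makes $\Delta_b$ a $\Lambda$-$\bar Y$-bimodule.

Say that a simple left $\Lambda$-module $T$ has \emph{level} $b$ if $u_bT\ne0$. We show, by descending induction on $b$, that such a $T$ has finite projective dimension. Let $R$ be a finite projective resolution of the simple $\bar Y$-module corresponding to $u_bT$. The complex $X=\Delta_b\otimes_{\bar Y}R$ is bounded with terms in $\add(\Delta_b)$, so it is perfect. We have $u_aX=0$ for $a<b$, and $u_bX=R$. Thus $T$ occurs once as a composition factor of $H^*(X)$, and all the other factors have level greater than $b$. These other factors are perfect by induction, and hence so is $T$.
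\end{proof}

The second step concerns dg-algebras. A dg-algebra $B$ is \emph{proper} if $H^*(B)$ is finite dimensional, and \emph{connective} if $H^i(B)=0$ for $i>0$. We say that $B$ has \emph{finite global dimension} if every dg-module with finite dimensional total cohomology is perfect. This property is invariant under derived equivalence, and it has its usual meaning for a finite dimensional algebra.

We use two results of Keller \cite{Ke}. A quasi-isomorphism of dg-algebras induces an equivalence of derived categories. If $T$ generates $\per B$ as a thick subcategory, then $R\Hom_B(T,-)$ is an equivalence from $D(B)$ to $D(R\End_B(T))$. All the functors below are composites of derived tensor and Hom functors of dg-bimodules. When such a functor is fully faithful, it preserves derived endomorphism dg-algebras up to quasi-isomorphism.

\begin{Prop}\label{embed}
Let $B$ be a dg-algebra with finite dimensional cohomology concentrated in degrees $-w,\ldots,0$. There is a finite dimensional algebra $A$ and a fully faithful functor $\iota:D(B)\to D(A)$ with the following properties.
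\begin{enumerate}[$(1)$]
\item $H^*(\iota X)\cong H^*(X)$ as graded vector spaces, for all $X$.
\item If $B$ has finite global dimension, then so does $A$.
\item $\per A$ has a semi-orthogonal decomposition into $\iota(\per B)$ and $w$ copies of $\per k$.
\end{enumerate}
\end{Prop}

\begin{proof}
If $w=0$, we take $A=H^0(B)$. Let $w\ge1$. By induction, it suffices to construct a proper dg-algebra $B'$ with cohomology in degrees $1-w,\ldots,0$, and a fully faithful functor $D(B)\to D(B')$ satisfying (1), (2), and (3) with one copy of $\per k$.

Form the one-point extension
$$C=\begin{pmatrix}B&0\\B&k\end{pmatrix},$$
and let $P$ and $V$ be the right dg-modules given by its first and second rows. Write $\Hom^n(X,X')=\Hom_{D(C)}(X,X'[n])$. Then
$$\Hom^*(P,P)=\Hom^*(P,V)=H^*(B),\quad\Hom^*(V,V)=k,\quad\Hom^*(V,P)=0,$$
and composition of $\Hom^*(P,V)$ with $\Hom^*(P,P)$ is the multiplication of $H^*(B)$. The functor $-\otimes^L_BP$ identifies $D(B)$ with the objects $X$ of $D(C)$ such that $\Hom^*(V,X)=0$. The category $\per C$ has a semi-orthogonal decomposition into $\per B$ and the copy of $\per k$ generated by $V$. If $X\in D(C)$ has finite dimensional cohomology, then the cone of $R\Hom(V,X)\otimes_kV\to X$ lies in $D(B)$ and has finite dimensional cohomology. So $C$ has finite global dimension if $B$ does.

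Choose a basis $x_1=1,x_2,\ldots,x_m$ of $H^0(B)=\Hom^0(P,V)$. These are the components of a morphism $g$, which we complete to a triangle
$$P'\stackrel{h}{\to}P\stackrel{g}{\to}V^m\to P'[1].$$
The object $T=P'\oplus V[-1]$ generates $\per C$. We put $B'=R\End_C(T)$, which is proper, and compute its cohomology.

Both $\Hom^*(V[-1],V[-1])=k$ and $\Hom^*(V[-1],P')\cong k^m$ lie in degree $0$. Next, $\Hom^0(g,V)$ is bijective and $\Hom^n(V^m,V)=0$ for $n\ne0$. Hence $\Hom^n(P',V)=0$ for $n\ge0$, and $h$ induces isomorphisms
\begin{equation}\label{PV}
H^n(B)\cong\Hom^n(P',V)\qquad(n<0).
\end{equation}
So $\Hom^*(P',V[-1])$ lies in degrees $1-w,\ldots,0$. Finally, consider the exact sequence
$$\Hom^{n-1}(P',V^m)\to\Hom^n(P',P')\to\Hom^n(P',P)\stackrel{g_*}{\to}\Hom^n(P',V^m).$$
As $\Hom^*(V,P)=0$, the morphism $h$ identifies $\Hom^n(P',P)$ with $H^n(B)$. For $n>0$, the first and third terms vanish, and so $\Hom^n(P',P')=0$. For $n<0$, the map $g_*$ becomes $b\mapsto(x_1b,\ldots,x_mb)$ under \eqref{PV}. It is injective because $x_1=1$. For $n\le-w$, the first term also vanishes, by \eqref{PV}, and so $\Hom^n(P',P')=0$. This proves that $H^*(B')$ lies in degrees $1-w,\ldots,0$.

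The required functor is $D(B)\to D(C)\simeq D(B')$. We have already checked (2) and (3). For $X\in D(B)$, viewed in $D(C)$, we have $\Hom^*(V,X)=0$. Therefore $\Hom^*(T,X)\cong\Hom^*(P,X)\cong H^*(X)$, which is (1).
\end{proof}

The passage from $P$ to $P'$ is an approximation of the kind used in silting theory \cite{AI}. Orlov \cite{Or} and Raedschelders and Stevenson \cite{RS} embed perfect categories of dg-algebras in categories with a full exceptional collection. Proposition \ref{embed} has a different purpose: its target is an ordinary algebra, cohomology is preserved, and it is the complement that is exceptional.

\begin{Theo}\label{realize}
Let $Y$ be an acyclic graded algebra. There is a basic finite dimensional algebra $A$ of finite global dimension and an idempotent $e$ such that $E(e)$ is formal and $Y(e)\cong Y$. For this pair, $\gld\Gamma<\infty$ if and only if $\gld Y<\infty$.
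\end{Theo}

\begin{proof}
Take $\Lambda$ and $u$ as in Lemma \ref{auslander}, and regard $\Lambda$ as a dg-algebra with zero differential. It has finite global dimension as a dg-algebra. Indeed, let $X$ be a dg-module with finite dimensional cohomology. A graded projective cover of $H^*(X)$ is induced by a morphism from a perfect dg-module to $X$. The cohomology of its cone is a shift of the first syzygy of $H^*(X)$, so $X$ is perfect by induction on $\pd H^*(X)$.

In particular, $\Lambda_0=\Lambda/\Lambda_{>0}$ is perfect. It generates $\per\Lambda$, as the filtration of $\Lambda$ by the $\Lambda_{\ge j}$ shows. Hence $B=R\End_\Lambda(\Lambda_0)$ is proper, has finite global dimension, and $R\Hom_\Lambda(\Lambda_0,-):D(\Lambda)\to D(B)$ is an equivalence. The $i$-th term of the minimal graded resolution of $\Lambda_0$ is generated in degrees $j\ge i$, and a generator of degree $j$ contributes to $H^{i-j}(B)$. So $B$ is connective. Let $A$ and $\iota$ be given by Proposition \ref{embed}. Then $\gld A<\infty$, and
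$$\Psi=\iota\circ R\Hom_\Lambda(\Lambda_0,-):D(\Lambda)\to D(A)$$
is fully faithful.

Write $u=v_1+\cdots+v_s$ with primitive orthogonal idempotents $v_i\in\Lambda_0$. Let $I_i=(\Lambda v_i)^*$ be the graded $k$-dual, and put $I=\bigoplus_iI_i$. For every dg-module $X$, the complex of $\Lambda$-linear maps from $X$ to $I_i$ is $(Xv_i)^*$, and so it computes $R\Hom_\Lambda(X,I_i)$. Taking $X=I$, we find that $R\End_\Lambda(I)$ is the dg-algebra $u\Lambda u=Y$ with zero differential. Taking $X=\Lambda_0$ and using Proposition \ref{embed}(1), we find that $\Psi(I_i)$ has one dimensional cohomology, in degree $0$. So the $\Psi(I_i)$ are simple $A$-modules. They are pairwise non-isomorphic, since $Y_0=k^s$.

After replacing $A$ by a Morita equivalent basic algebra, we have $\Psi(I)\cong S_e$ for an idempotent $e$. Thus $E(e)$ is quasi-isomorphic to $Y$. The last statement follows from Corollary \ref{formalcor}.
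\end{proof}

We can now say exactly for which acyclic graded algebras the conclusion of Theorem \ref{main} holds.

\begin{Cor}\label{optimal}
For an acyclic graded algebra $Y$, the following are equivalent.
\begin{enumerate}[$(1)$]
\item $Y$ has finite global dimension.
\item $Y$ has finite regularity.
\item For every basic finite dimensional algebra $A$ and every idempotent $e$ with $Y(e)\cong Y$, we have $\gld A<\infty$ if and only if $\gld\Gamma<\infty$.
\end{enumerate}
\end{Cor}

\begin{proof}
We saw in Section 2 that (1) implies (2). Theorem \ref{main} shows that (2) implies (3), and Theorem \ref{realize} shows that (3) implies (1).
\end{proof}

\begin{Remark}
Apply Theorem \ref{realize} to the Yoneda algebra of Example \ref{counter}. We get two finite dimensional algebras of finite global dimension, with acyclic idempotents having isomorphic Yoneda algebras. For one of them, $\Gamma=k$. For the other, $\Gamma$ has infinite global dimension. So no condition on the graded ring $Y(e)$ can replace condition (3) of Theorem \ref{three}. For finite dimensional algebras and acyclic $e$, the gain over \cite{IP2} thus comes from $\dreg(e)$, and by Corollary \ref{optimal} it could not come from $Y(e)$ alone.
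\end{Remark}

\section{Reduction of the Cartan determinant problem for dg-algebras}

Let $k$ be algebraically closed, and let $B$ be a proper connective dg-algebra. By Proposition \ref{embed}(3), the group $K_0(\per B)$ is a direct summand of $K_0(\per A)$ for a finite dimensional algebra $A$, so it is free of finite rank. Let $\cd(B)$ be the determinant of the Euler form
$$\chi(X,X')=\sum_{n\in\Z}(-1)^n\dim_k\Hom_{D(B)}(X,X'[n])$$
in any basis of this group. For an ordinary algebra, this is the Cartan determinant. The Cartan determinant conjecture predicts that it equals $1$ when the global dimension is finite. Liu, Shen and Zhang \cite[Question 1.3]{LSZ} ask whether the same is true of smooth finite dimensional dg-algebras. We do not settle either problem, but we show that they coincide in the connective case.

\begin{Prop}
Let $B$ be a proper connective dg-algebra of finite global dimension. There is a finite dimensional algebra $A$ of finite global dimension with $\cd(A)=\cd(B)$. Hence the Cartan determinant conjecture holds for all finite dimensional $k$-algebras if and only if $\cd(B)=1$ for all such $B$.
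\end{Prop}

\begin{proof}
Take $A$ as in Proposition \ref{embed}. The semi-orthogonal decomposition gives $K_0(\per A)=K_0(\per B)\oplus\Z^w$. With respect to it, the matrix of the Euler form is block triangular. The diagonal blocks are the matrix of the Euler form of $B$ and $w$ entries equal to $1$. So $\cd(A)=\cd(B)$. This proves one implication of the last statement. The other holds because a finite dimensional algebra is a proper connective dg-algebra.
\end{proof}

A smooth dg-algebra has finite global dimension in our sense. A negative answer to the question of \cite{LSZ} by a connective dg-algebra would therefore produce a counterexample to the classical conjecture.

\end{document}
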